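\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Breakdown without a change of sign]{Breakdown without a change of sign \\
for the fractional Camassa-Holm and $\mu$CH equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Euler-Arnold equation of the $H^s$ metric in one dimension,
$$m_t + u m_x + 2u_x m = 0, \qquad m = (1-\partial_x^2)^s u.$$
For $s=1$ a theorem of McKean says that the signs of the initial momentum decide whether the solution breaks down, and a momentum of one sign always gives a global solution. We show that for $0<s<\frac34$ the opposite happens on the line: every nonzero smooth solution whose momentum is integrable and changes sign at most once breaks down. On the circle a strictly positive momentum breaks down if its energy is close enough to the largest one allowed by its mass, and this criterion is valid precisely for $s<\frac34$. Hence the sign of the momentum does not determine breakdown for pseudodifferential inertia operators, contrary to a principle proposed by Preston. The proof rests on a new Morawetz inequality for the interaction of mass and energy, valid for every convex decreasing Green's function. We also confirm, for all $0<s<1$, the expectation that every nonzero periodic solution of mean zero breaks down.
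\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sectionintro}

This paper concerns the family of equations
\begin{align}
&m_t(t,x) + u(t,x) m_x(t,x) + \lambda u_x(t,x) m(t,x) = 0, \label{maineq}\\
&m = Au, \qquad u(0,x) = u_0(x), \qquad t\ge 0, \label{momentumdef}
\end{align}
where $x$ lies in $\R$ or in $S^1=\R/\Z$. The inertia operator $A$, which gives the \emph{momentum} $m$ in terms of the velocity $u$, has order $2s>0$ and is one of the following:
\begin{itemize}
\item $A=(1-\partial_x^2)^s$ on $\R$ or $S^1$;
\item $A=\mu+(-\partial_x^2)^s$ on $S^1$, where $\mu(u)$ is the mean of $u$.
\end{itemize}
Unless we say otherwise $\lambda=2$, so that \eqref{maineq} describes the geodesics of a right-invariant $H^s$ metric on the diffeomorphism group. For $s=1$ the two choices give the Camassa-Holm and $\mu$CH equations. For $s=\frac12$ the second gives the modified Constantin-Lax-Majda (or Wunsch) equation, with a vorticity that need not have mean zero. We take $u_0\in H^{\infty}$, write $m_0=Au_0$, and let $T$ be the maximal existence time of the smooth solution; \emph{breakdown} means $T<\infty$. The mass and energy
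\begin{equation}\label{PEdef}
P=\int m\,dx, \qquad E=\int um\,dx
\end{equation}
are conserved.

For operators of order two, breakdown is a question of signs. McKean~\cite{McKean1,McKean2} proved that a solution of the Camassa-Holm equation breaks down exactly when $m_0$ is positive somewhere to the left of a point where it is negative; see also Constantin~\cite{Constantin} and Jiang-Ni-Zhou~\cite{JNZ}. Preston~\cite{Preston} obtained the periodic analogue for the $\mu$CH and $\mu$DP equations, and Luo-Ye-Yin~\cite{LYY} recently gave a sharp criterion for the Degasperis-Procesi equation. A momentum of one sign gives a global periodic solution for differential operators of higher order as well, by T\i{\u g}lay-Vizman~\cite{TV}. In the solar model of \cite{Preston} the reason is that $m_0$ is the angular momentum of a particle in a central force field, and it keeps the particle away from the origin. That paper proposes as a general principle that the sign of $m_0$ should govern breakdown whenever $A$ is a pseudodifferential operator. It also predicts that all solutions break down when $m$ has mean zero.

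Much less is known for fractional $s$. Periodic solutions are global for $s\ge\frac32$, by Escher-Kolev~\cite{EKcomplete} and Bauer-Kolev-Preston~\cite{BKP32}. For the operator $(-\partial_x^2)^{1/2}$, where one has the product identity for the Hilbert transform, breakdown was proved in \cite{CC,BKP}, and Preston-Washabaugh~\cite{PW} showed that it occurs for all nonzero periodic data of mean zero. Bauer-Habermann-Preston-Valletta~\cite{BHPV} have just constructed singular radial solutions for $(-\Delta)^s$ on $\R^n$ with $1\le s<\frac n2+1$; they list as open the range $0<s<1$ and the noninteger powers of $1-\Delta$. In one dimension all of these singular solutions have momenta that change sign.

Our main result is a mechanism of breakdown which needs no symmetry and no zero of the momentum.

\begin{theorem}\label{linethm}
Let $A=(1-\partial_x^2)^s$ on $\R$ with $0<s<\frac34$, and suppose $u_0\in H^\infty(\R)$ is nonzero and $m_0\in L^1(\R)$. If $m_0$ changes sign at most once, then the solution of \eqref{maineq}--\eqref{momentumdef} breaks down. If $m_0\ge 0$, then $T\le C P^3/E^2$, where $C$ depends only on $s$.
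\end{theorem}

The hypothesis means that $m_0$ is nonnegative or nonpositive on each side of some point. In particular \emph{every} nonzero integrable momentum for which McKean's theorem gives global existence leads to a singularity when $s<\frac34$.

On the circle the constants are global solutions, so some condition is needed. Over smooth nonzero momenta $m\ge0$, the ratio $E/P^2$ has a supremum $e_{\max}$, which is finite if and only if $s>\frac12$. It is approached when $m$ concentrates at a point.

\begin{theorem}\label{circlethm}
Let $A$ be either of the two operators on $S^1$.
\begin{enumerate}
\item If $0<s<\frac34$, there is a number $e_*<e_{\max}$ such that every smooth solution with $m_0\ge0$ and $E>e_*P^2$ breaks down.
\item If $\frac34\le s<1$, there is no such number: there are smooth traveling waves with $m>0$ and with $E/P^2$ arbitrarily close to $e_{\max}$.
\end{enumerate}
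\end{theorem}

For example, part (1) applies to the Poisson kernel $m_0=\sum_{n\in\Z} r^{\lvert n\rvert}e^{2\pi inx}$ with $r$ near $1$, which is real analytic and strictly positive, while $r=0$ gives a steady solution. So the sign of $m_0$ does not determine breakdown, even in the range $\frac12\le s<\frac34$ where the geodesic equation is a smooth ODE in Lagrangian variables. We know of no earlier singular solution of \eqref{maineq} with nowhere vanishing momentum and an inertia operator of order at least one.

When $A=\mu+(-\partial_x^2)^{1/2}$, the functions $\omega=2m$ and $v=-2u$ solve the Okamoto-Sakajo-Wunsch equation~\cite{OSW}
$$\omega_t+av\omega_x=v_x\omega, \qquad v_x=H\omega,$$
with $a=-\frac12$. Thus strictly positive vorticity can blow up for this value of $a$, which is impossible for $a=0$ by \cite{CLM} and for $a=1$ by Lei-Liu-Ren~\cite{LLR}. If the momentum is allowed to vanish, a second argument carries the failure all the way up to order two.

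\begin{theorem}\label{signthm}
Let $s>0$, and let $A$ be any of the operators above. Every smooth solution with nonnegative integrable momentum is global if and only if $s\ge1$.
\end{theorem}

The other prediction of \cite{Preston} turns out to be correct for all orders below two, and here we are not restricted to $\lambda=2$.

\begin{theorem}\label{meanzerothm}
Let $A$ be either of the two operators on $S^1$, with $0<s<1$, and let $1<\lambda\le3$. Every nonzero smooth solution with $\int_{S^1}m_0\,dx=0$ breaks down.
\end{theorem}

This covers the fractional Hunter-Saxton equation $m=(-\partial_x^2)^su$, for which the conclusion was known when $s=1$ (see Lenells~\cite{Lenells}) and when $s=\frac12$ (see \cite{PW,Preston}).

The idea behind Theorems \ref{linethm} and \ref{circlethm} is that when $m\ge0$, the energy travels to the right faster than the mass does. Each unit of energy can overtake each unit of mass only once on the line, and only at a limited rate on the circle. On the other hand we will show that a mass $p$ in an interval of length $\ell$ forces overtaking at a rate at least of order $p^4\ell^{4s-3}$. For $s<\frac34$, concentration makes this rate larger, and conservation of energy prevents the mass from spreading out, so a smooth solution runs out of time. Comparing the motion of mass and energy is an idea of Tao~\cite{Tao} for the defocusing generalized KdV equation. Functionals of the type we use appear in the interaction Morawetz estimate of \cite{CKSTT} and in the theory of scalar conservation laws~\cite{GP}. What is new is the positivity of the resulting nonlocal quartic form, whose kernel does not have a sign, together with its coercivity.

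Section \ref{sectionbackground} collects the facts we need about the equation and its Green's function. In Section \ref{sectionmeanzero} we treat the simplest case, Theorem \ref{meanzerothm}, by a maximum principle. Section \ref{sectionidentity} derives the interaction identity, and Section \ref{sectionpositivity} proves that the quartic form in it is positive and coercive. These are combined in Section \ref{sectionproofs}, where we prove Theorems \ref{linethm}--\ref{signthm}. We end in Section \ref{sectionoutlook} with the meaning of the results for the solar model and with the cases that our method does not reach.

\section{Background}\label{sectionbackground}

Throughout, $C$ and $\delta$ denote positive constants that depend only on $A$ and may change from line to line. A smooth solution is a solution $u\in C^1([0,T),H^\infty)$. Local existence and uniqueness for $s\ge\frac12$ can be found in \cite{EK,BEK}. For any $s>0$ and any $\lambda$ they follow from the usual energy estimates for $m$, since $\partial_xA^{-1}$ is skew-adjoint with a Lipschitz symbol, so that its commutator with an $H^2$ function is bounded on $L^2$. Our breakdown proofs are upper bounds for $T$, and they do not depend on how the solution was constructed.

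When $s\ge\frac12$ these estimates take the form
$$\frac{d}{dt}\lVert m\rVert_{H^n}\le C_n\big(\lVert u_x\rVert_{L^\infty}+\lVert m\rVert_{L^\infty}\big)\lVert m\rVert_{H^n}.$$
Here $\lVert u_x\rVert_{L^\infty}$ is controlled by $\lVert m\rVert_{L^\infty}$, with a logarithmic loss if $s=\frac12$, and as in Beale-Kato-Majda~\cite{BKM} we get the criterion
\begin{equation}\label{BKM}
T<\infty \quad\Longrightarrow\quad \sup_{t<T}\,\lVert m(t)\rVert_{L^\infty}=\infty \qquad (s\ge\tfrac12).
\end{equation}

Let $\eta$ be the flow, defined by $\eta_t(t,\theta)=u\big(t,\eta(t,\theta)\big)$ and $\eta(0,\theta)=\theta$. Equation \eqref{maineq} is equivalent to the transport law
\begin{equation}\label{transport}
\eta_\theta(t,\theta)^\lambda\, m\big(t,\eta(t,\theta)\big)=m_0(\theta).
\end{equation}
Thus the pattern of signs of $m$ is preserved. On the line $m_t$ is a sum of products of $L^2$ functions, so if $m_0$ is integrable then $t\mapsto m(t)$ is a $C^1$ curve in $L^1\cap L^2$. We will also use the reflection symmetry
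\begin{equation}\label{reflection}
u(t,x)\mapsto -u(t,-x), \qquad m(t,x)\mapsto -m(t,-x).
\end{equation}

Now let $0<s<1$. Set $\kappa=1$ if $A=(1-\partial_x^2)^s$, and $\kappa=0$ if $A=\mu+(-\partial_x^2)^s$. The classical formula
\begin{equation}\label{resolvent}
(\kappa^2+\xi^2)^{-s}=\int_\kappa^\infty\frac{d\nu(\tau)}{\tau^2+\xi^2}, \qquad d\nu(\tau)=\frac{2\sin{\pi s}}{\pi}\,\frac{\tau\,d\tau}{(\tau^2-\kappa^2)^s},
\end{equation}
expresses $A^{-1}$ as a positive superposition of the operators $(\tau^2-\partial_x^2)^{-1}$, on functions of mean zero if $\kappa=0$. Define
\begin{equation}\label{k0def}
k_0(x)=\frac12\int_\kappa^\infty e^{-\tau x}\,d\nu(\tau), \qquad x>0.
\end{equation}
We call a kernel $K$ \emph{admissible} if
\begin{equation}\label{admissible}
K(x)=\int_{\lvert x\rvert}^\infty k(r)\,dr \qquad\text{and}\qquad \int_0^\infty rk(r)\,dr<\infty,
\end{equation}
where $k$ is nonnegative, nonincreasing, and locally Lipschitz on $(0,\infty)$. Such a kernel is even and integrable, and it is convex on each side of the origin. It may be infinite at the origin.

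\begin{lemma}\label{kernellemma}
Suppose $0<s<1$.
\begin{enumerate}
\item The function $k_0$ is positive, decreasing, and log-convex. On $(0,1]$ both $k_0(x)$ and $x\lvert k_0'(x)\rvert$ are comparable to $x^{2s-2}$, and $x\lvert k_0'(x)\rvert\ge\delta k_0(x)$ for all $x>0$.
\item On the line $A^{-1}m=K*m$, where $K$ is admissible with $k=k_0$.
\item On the circle let $G$ be the Green's function of $A$. Then $G'+k_0$ is bounded on $(0,\frac12]$. The kernel $K$ which equals $G-G(\frac12)$ on $[-\frac12,\frac12]$ and zero elsewhere is admissible, its $k(x)$ is comparable to $x^{2s-2}$ on $(0,\frac14]$, and
\begin{equation}\label{circlevelocity}
A^{-1}m=K*m+G(\tfrac12)P.
\end{equation}
In this formula $m$ is regarded as a periodic function on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Laplace transform of a positive measure is log-convex. The behavior near $x=0$ comes from the fact that the density of $\nu$ is locally integrable and asymptotic to a multiple of $\tau^{1-2s}$. For $x\ge1$ we have $\lvert k_0'\rvert\ge k_0$ if $\kappa=1$, while $k_0$ is a pure power if $\kappa=0$. This proves (1). Part (2) follows from \eqref{resolvent}, since $(\tau^2-\partial_x^2)^{-1}$ has kernel $e^{-\tau\lvert x\rvert}/(2\tau)$.

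On the circle that kernel becomes $\cosh{(\tau(x-\frac12))}/(2\tau\sinh{\frac\tau2})$ for $0<x<1$. Hence
$$-G'(x)=\int_\kappa^\infty\frac{\sinh{\big(\tau(\frac12-x)\big)}}{2\sinh{\frac\tau2}}\,d\nu(\tau)=k_0(x)-\int_\kappa^\infty\frac{\sinh{\tau x}}{e^\tau-1}\,d\nu(\tau).$$
The first expression is strictly decreasing in $x$ and vanishes at $x=\frac12$, and the last integral is bounded for $0<x\le\frac12$. This gives (3).
\end{proof}

The Fourier coefficients of $G$ are positive, and those of a momentum $m\ge0$ are at most $P$ in absolute value. Testing with Poisson kernels, we find that
\begin{equation}\label{emax}
e_{\max}=1+\sum_{n\ne0}(\kappa^2+4\pi^2n^2)^{-s}.
\end{equation}
This is $G(0)$ if $s>\frac12$, and is infinite otherwise.

\section{The mean-zero case}\label{sectionmeanzero}

For the Hunter-Saxton equation one proves breakdown by following the minimum of $u_x$, which obeys a Riccati inequality. In that case $-u_x$ happens to be a primitive of $m$. For fractional $s$ the two functions are different, and it is the primitive that has a maximum principle.

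\begin{proof}[Proof of Theorem \ref{meanzerothm}]
The mean of $m$ stays zero, so $m=M_x$ for a unique periodic function $M$ of mean zero. Let $v_\tau=(\tau^2-\partial_x^2)^{-1}m$, so that $u=\int v_\tau\,d\nu(\tau)$ by \eqref{resolvent}, and define
$$L_\tau(x)=\int_0^\infty e^{-\tau y}m(x-y)\,dy, \qquad R_\tau(x)=\int_0^\infty e^{-\tau y}m(x+y)\,dy.$$
Then $L_\tau=\tau v_\tau-\partial_xv_\tau$ and $R_\tau=\tau v_\tau+\partial_xv_\tau$, which gives $m\,\partial_xv_\tau=\frac12\partial_x(L_\tau R_\tau)$. Integration by parts shows that
\begin{equation}\label{LRparts}
L_\tau(x)=\tau\int_0^\infty e^{-\tau y}\big(M(x)-M(x-y)\big)\,dy, \qquad
R_\tau(x)=\tau\int_0^\infty e^{-\tau y}\big(M(x+y)-M(x)\big)\,dy.
\end{equation}
Both functions, and likewise their $x$-derivatives, are $O\big((1+\tau)^{-1}\big)$. We may therefore set $F=\frac12\int L_\tau R_\tau\,d\nu(\tau)$, and $F_x=u_xm$. Integrating \eqref{maineq} once in space, we obtain
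\begin{equation}\label{Mequation}
M_t=-um-(\lambda-1)F+\int_{S^1}\big(um+(\lambda-1)F\big)\,dx.
\end{equation}
The last term is nonnegative for $1<\lambda\le3$, because it equals
$$\int_\kappa^\infty\!\int_{S^1}\Big(\frac{\lambda+1}{2}\,\tau^2v_\tau^2+\frac{3-\lambda}{2}\,(\partial_xv_\tau)^2\Big)\,dx\,d\nu(\tau).$$

Let $M_*(t)$ be the maximum of $M(t,\cdot)$, and let $x$ be a point where it is attained. Then $m(x)=0$. The functions $y\mapsto M(x)-M(x\mp y)$ are nonnegative and have integral $M_*$ over each period, so \eqref{LRparts} gives
$$L_\tau(x)\ge\frac{\tau}{e^\tau-1}\,M_* \qquad\text{and}\qquad -R_\tau(x)\ge\frac{\tau}{e^\tau-1}\,M_*.$$
Hence $-F(x)\ge\delta M_*^2$. As in Constantin-Escher~\cite{CE}, the function $M_*$ is locally Lipschitz, and wherever it is differentiable its derivative is the value of $M_t$ at a maximum point. By \eqref{Mequation} we have $M_*'\ge(\lambda-1)\delta M_*^2$ almost everywhere. Since $M_*(0)>0$, this forces $T\le1/\big((\lambda-1)\delta M_*(0)\big)$.
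\end{proof}

This argument takes place at a zero of $m$. To deal with momenta that have no zeros we need an entirely different quantity, and for the rest of the paper $\lambda=2$.

\section{The general interaction identity}\label{sectionidentity}

In this section and the next, $K$ is an admissible kernel, and $m\ge0$ is a bounded Lipschitz function on $\R$ which is either in $L^1\cap H^1$ or $1$-periodic. We put $u=K*m$ and define $P$ and $E$ by \eqref{PEdef}. In the periodic case, integrals of periodic functions are taken over one period.

For ordered points $x_1<x_2<x_3<x_4$ we always write
$$a=x_2-x_1, \qquad b=x_3-x_2, \qquad c=x_4-x_3, \qquad d=a+b+c.$$
If $f$ is a function of the gaps between $j$ ordered points, we abbreviate
$$\langle f\rangle_j=\int_{x_1<\dots<x_j}f\,\,m(x_1)\cdots m(x_j)\,dx_1\cdots dx_j.$$
In the periodic case one of the points is restricted to $[0,1)$. It does not matter which one, since the integrand is unchanged when all points are shifted by the same integer.

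We first write the conservation of mass and energy in local form. Define
\begin{equation}\label{ndef}
n(a,b)=K(a)\big(k(b)+k(a+b)\big)+k(a)\big(K(b)-K(a+b)\big)
\end{equation}
and
\begin{align}
J(x)&=\iint_{y<x<z}k(z-y)\,m(y)m(z)\,dy\,dz, \label{Jdef}\\
N(x)&=\int_{x_1<x_2<x_3}\Big(n(b,a)\mathbf 1_{(x_1,x_2)}(x)+n(a,b)\mathbf 1_{(x_2,x_3)}(x)\Big)\prod_{i=1}^3m(x_i)\,dx_i. \label{Ndef}
\end{align}
Here all variables of integration range over $\R$. Since $k$ is nonincreasing,
\begin{equation}\label{nbound}
0\le n(a,b)\le\big(2K(a)+ak(a)\big)k(b).
\end{equation}
By \eqref{admissible} the functions $J$ and $N$ are therefore nonnegative and bounded, and they are integrable when $m$ is.

\begin{lemma}\label{fluxlemma}
We have $J_x=u_xm$ and $N_x=m\,K*(um_x+2u_xm)$. Consequently, if $m_t=-um_x-2u_xm$, then
\begin{equation}\label{localconservation}
m_t+(um+J)_x=0 \qquad\text{and}\qquad (um)_t+(u^2m+N)_x=0.
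\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $k$ is bounded. Then
$$J_x=m(x)\Big(\int_x^\infty k(z-x)m(z)\,dz-\int_{-\infty}^xk(x-y)m(y)\,dy\Big)=u_xm.$$
The step function in \eqref{Ndef} has jumps at $x_1$, $x_2$, $x_3$ of sizes
\begin{equation}\label{jumps}
n(b,a), \qquad k(a+b)\big(K(a)-K(b)\big)+K(a+b)\big(k(b)-k(a)\big), \qquad -n(a,b).
\end{equation}
On the other hand $K*(um_x+2u_xm)=K'*(um)+K*(u_xm)$, and at the point $x$ this equals
$$\iint\big(K'(x-y)K(y-z)+K(x-y)K'(y-z)\big)m(y)m(z)\,dy\,dz.$$
Put $x=x_i$ in this kernel, and add the two ways of assigning the remaining points to $y$ and $z$. For $i=1,2,3$ the results are
\begin{align*}
&k(a)K(b)+K(a)k(b)+k(a+b)K(b)-K(a+b)k(b),\\
-{}&k(a)K(a+b)+K(a)k(a+b)+k(b)K(a+b)-K(b)k(a+b),\\
-{}&k(b)K(a)-K(b)k(a)-k(a+b)K(a)+K(a+b)k(a).
\end{align*}
These agree with \eqref{jumps}, which proves the formula for $N_x$.

For general $k$ we apply this to $K(\lvert x\rvert+\varepsilon)$ and let $\varepsilon\to0$. These kernels converge to $K$ in $L^1$, so the corresponding $u$ and $u_x=K*m_x$ converge uniformly. The corresponding $J$ and $N$ converge boundedly, by \eqref{nbound} and dominated convergence. Thus both identities pass to the limit. Finally, \eqref{localconservation} follows from $um_t=-(u^2m)_x$ and $u_tm=m\,K*m_t=-N_x$.
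\end{proof}

The rate at which energy overtakes mass is the determinant of the two conservation laws \eqref{localconservation}, namely
\begin{equation}\label{Ddef}
D=\int\Big(m\,(u^2m+N)-um\,(um+J)\Big)\,dx=\int m\,(N-uJ)\,dx.
\end{equation}
On the line we measure the amount of overtaking still available by
\begin{equation}\label{Wdef}
W=\iint_{x<z}u(x)m(x)\,m(z)\,dx\,dz, \qquad 0\le W\le PE.
\end{equation}
On the circle we use instead
\begin{equation}\label{Idef}
I=\int_{S^1}um\,\Phi\,dx, \qquad\text{where}\quad \Phi_x=m-P, \quad \int_{S^1}\Phi\,dx=0.
\end{equation}
Since $\lvert\Phi\rvert\le P$, we have $\lvert I\rvert\le PE$. In the next proposition we allow an external velocity $v$ on the line; later it will come from the negative part of the momentum.

\begin{proposition}\label{interactionprop}
Let $m(t)$ be a family of functions as above, and let $u=K*m$.
\begin{enumerate}
\item On the line, suppose that $m$ is a $C^1$ curve in $L^1\cap L^2$ and that
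$$m_t+(u+v)m_x+2(u+v)_xm=0,$$
where $v(t)\in H^1$ is Lipschitz and is nondecreasing on an interval containing the support of $m(t)$. Then $P'\le0$ and $W'\le-D$.
\item On the circle, suppose that $m$ is a smooth solution of $m_t+um_x+2u_xm=0$. Then
\begin{equation}\label{Iprime}
I'\ge D-P\int_{S^1}(u^2m+N)\,dx.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
On the line $\int u_xm\,dx=\int J_x\,dx=0$, so $P'=-\int v_xm\,dx\le0$. Write $W=\int umQ\,dx$ with $Q(x)=\int_x^\infty m$. This is a continuous cubic form on $L^1\cap L^2$, so $W'$ is the sum of a contribution from $u$ and a contribution from $v$. By \eqref{localconservation} the first is
$$-\int(u^2m+N)_x\,Q\,dx+\int um\,(um+J)\,dx=-D.$$
For the second, $m$ varies by $-(vm)_x-v_xm$, and $Q$ varies by $vm-\int_x^\infty v_xm$. After one integration by parts the terms $\pm\int uvm^2\,dx$ cancel. Using
$$vu_x-K*(vm)_x=\int K'(x-y)\big(v(x)-v(y)\big)m(y)\,dy,$$
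we are left with
$$\iiint_{x<z}\Big[K'(x-y)\big(v(x)-v(y)\big)-K(x-y)\big(v_x(x)+v_x(y)+v_x(z)\big)\Big]m(x)m(y)m(z)\,dx\,dy\,dz.$$
This is nonpositive because $v$ is nondecreasing.

On the circle $\Phi_t=-(um+J)+\int(um+J)\,dx$. Therefore
$$I'=\int(u^2m+N)(m-P)\,dx-\int um\,(um+J)\,dx+E\int(um+J)\,dx,$$
and we get \eqref{Iprime} by dropping the last term.
\end{proof}

\section{Properties of the interaction for convex kernels}\label{sectionpositivity}

Everything now depends on a lower bound for $D$. It is an integral over four points, but its kernel can be negative when the two middle points are close to each other and far from the outer ones. The way around this is to hold a close pair fixed and let the other two points vary. Having them on opposite sides of the pair costs no more than is gained from having them on the same side, and the three contributions can be completed to a square. This step uses only the convexity of $K$.

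\begin{theorem}\label{positivitythm}
For every admissible kernel $K$ and every $m\ge0$ as in Section \ref{sectionidentity},
\begin{equation}\label{Dlower}
D\ge2\Big\langle k(d)^2\big(d-\max\{a,b,c\}\big)\Big\rangle_4.
\end{equation}
\end{theorem}

\begin{proof}
In $\int mN\,dx$ the point $x$ is either the second or the third of four ordered points, so
$$\int mN\,dx=\big\langle n(c,a+b)+n(a,b+c)\big\rangle_4.$$
In $\int muJ\,dx$ we have the three points $y<x<z$ of \eqref{Jdef}, and a fourth point coming from $u(x)$ which may lie in any of four positions. This gives
$$\int muJ\,dx=\big\langle k(a+b)K(b+c)+k(b+c)K(a+b)+2k(d)K(b)\big\rangle_4.$$
Both integrals are finite. Subtracting and using \eqref{ndef}, we get $D=\langle q\rangle_4$ with
\begin{align*}
q={}&k(a)\big[K(b+c)-K(d)\big]+k(c)\big[K(a+b)-K(d)\big]\\
&+k(b+c)\big[K(a)-K(a+b)\big]+k(a+b)\big[K(c)-K(b+c)\big]\\
&+k(d)\big(K(a)+K(c)-2K(b)\big).
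\end{align*}
The four square brackets are nonnegative, and their coefficients are at least $k(d)$. Hence
\begin{equation}\label{qlower}
q\ge2k(d)\big(K(a)+K(c)-K(b)-K(d)\big).
\end{equation}

Now define
$$Z=\big(K(a)-K(b)\big)_++\big(K(c)-K(b)\big)_+-\big(K(b)-K(\min\{a,c\})\big)_+.$$
If $b$ is the largest of the three gaps, then $Z=K(a)+K(c)-2K(b)$, and otherwise $Z=K(\min\{a,c\})-K(b)$. In both cases
$$Z=K(a)+K(c)-K(b)-K(\max\{a,b,c\}).$$
Since $K(\max\{a,b,c\})-K(d)\ge k(d)(d-\max\{a,b,c\})$, the theorem will follow from \eqref{qlower} once we know that
\begin{equation}\label{Zpositive}
\langle k(d)Z\rangle_4\ge0.
\end{equation}

For $y<z$ and $0<\sigma<\rho$, consider the masses on the two sides of the pair $(y,z)$,
$$p_L=\int_{y-\rho}^{y-\sigma}m\,dx, \qquad p_R=\int_{z+\sigma}^{z+\rho}m\,dx,$$
and form the nonnegative quantity
\begin{equation}\label{square}
\frac12\iint_{y<z}m(y)m(z)\int_{z-y}^\infty k(\sigma)\int_\sigma^\infty\lvert k'(z-y+\rho)\rvert\,(p_L-p_R)^2\,d\rho\,d\sigma\,dy\,dz,
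\end{equation}
with $y\in[0,1)$ in the periodic case. We expand the square.

The term $\frac12p_R^2$ is an integral over ordered pairs to the right of $z$, so that $(y,z)=(x_1,x_2)$. The constraints are $a\le\sigma\le b$ and $\rho\ge b+c$, and integrating in $\sigma$ and $\rho$ gives $k(d)(K(a)-K(b))_+$. By symmetry the term $\frac12p_L^2$ gives $k(d)(K(c)-K(b))_+$. In the term $p_Lp_R$ we have $(y,z)=(x_2,x_3)$, and the constraints are $b\le\sigma\le\min\{a,c\}$ and $\rho\ge\max\{a,c\}$. This gives
$$k\big(b+\max\{a,c\}\big)\big(K(b)-K(\min\{a,c\})\big)_+\ge k(d)\big(K(b)-K(\min\{a,c\})\big)_+.$$
All three kernels are integrable in $(a,b,c)$ by \eqref{admissible}. Thus \eqref{square} is at most $\langle k(d)Z\rangle_4$, which proves \eqref{Zpositive}.
\end{proof}

From here on $K$ is the kernel of Lemma \ref{kernellemma}, on the line or on the circle. For short distances the integrand in \eqref{Dlower} scales like $d^{4s-3}$, and this is where the exponent $\frac34$ enters. For a dyadic interval $\Delta$ let $P_\Delta=\int_\Delta m\,dx$, and define
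\begin{equation}\label{Bdef}
S_j=\sum_{\lvert\Delta\rvert=2^{-j}}P_\Delta^4, \qquad B=\sup_{j\ge2}\,2^{(3-4s)j}S_j.
\end{equation}
In the periodic case the sum is over $\Delta\subset[0,1)$. The integrand in \eqref{Dlower} degenerates when the four points form two tight clusters, so we cannot compare $D$ directly with an arbitrary $S_j$. However, at the scale where the supremum in \eqref{Bdef} is attained, such clusters are rare.

\begin{lemma}\label{coercivelemma}
If $0<s<\frac34$, then $D\ge\delta B$.
\end{lemma}

\begin{proof}
We may assume $m\not\equiv0$. Since $S_j\le2^{-3j}P\lVert m\rVert_{L^\infty}^3$ and $s>0$, the supremum in \eqref{Bdef} is attained at some $j$. For this $j$ and every $i\ge1$ we have $S_{j+i}\le2^{-(3-4s)i}S_j$.

Consider the quadruples of points, in any order, that lie in a common dyadic interval $\Delta$ of length $2^{-j}$. Their measure with respect to $(m\,dx)^{\otimes4}$ is $S_j$. Call a quadruple bad if two of its points are within $2^{-j-i}$ of each other. Two such points lie in equal or adjacent dyadic intervals $\Delta'$ of length $2^{-j-i}$, and there are six ways to choose the two points. By two applications of H\"older's inequality, the bad quadruples have measure at most
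$$18\sum_\Delta P_\Delta^2\sum_{\Delta'\subset\Delta}P_{\Delta'}^2\le18\sum_\Delta P_\Delta^{8/3}\Big(\sum_{\Delta'\subset\Delta}P_{\Delta'}^4\Big)^{1/3}\le18\,S_j^{2/3}S_{j+i}^{1/3}.$$
Because $s<\frac34$, we can fix $i$, depending only on $s$, so that the right side is at most $\frac12S_j$.

The remaining quadruples with $x_1<x_2<x_3<x_4$ then have measure at least $S_j/48$. For each of them $k(d)\ge k(2^{-j})\ge\delta2^{(2-2s)j}$ and $d-\max\{a,b,c\}\ge2^{-j-i}$. Theorem \ref{positivitythm} now gives $D\ge\delta2^{(3-4s)j}S_j=\delta B$.
\end{proof}

The last lemma of this section shows that $B$ controls both the energy and the error term in \eqref{Iprime}.

\begin{lemma}\label{upperlemma}
If $0<s<\frac34$, then
\begin{equation}\label{fluxbound}
\int(u^2m+N)\,dx\le CP^{1/3}B^{2/3} \qquad\text{and}\qquad E^3\le CP^2B.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde K(x)=K(x/2)$ and $\tilde u=\tilde K*m$. We have $K\le\tilde K$, and $xk(x)\le2\tilde K(x)$ because $k$ is nonincreasing. Thus $u\le\tilde u$, and by \eqref{nbound}
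$$\int N\,dx=\big\langle a\,n(b,a)+b\,n(a,b)\big\rangle_3\le16\big\langle\tilde K(a)\tilde K(b)\big\rangle_3\le16\int\tilde u^2m\,dx.$$
So it is enough to estimate $\tilde u$ in $L^2(m\,dx)$. By \eqref{admissible},
$$\tilde u(x)=\int_0^\infty k(r)\,p_r(x)\,dr, \qquad\text{where}\quad p_r(x)=\int_{x-2r}^{x+2r}m(y)\,dy.$$

If $r\le\frac18$, choose $j\ge2$ with $2^{-j-1}<2r\le2^{-j}$. The interval defining $p_r(x)$ is covered by the dyadic interval of length $2^{-j}$ containing $x$ and its two neighbors. H\"older's inequality gives
$$\int p_r^2\,m\,dx\le9\sum_{\lvert\Delta\rvert=2^{-j}}P_\Delta^3\le9P^{1/3}S_j^{2/3}\le CP^{1/3}B^{2/3}r^{2-8s/3}.$$
If $r>\frac18$, we take $j=2$ and use at most $Cr$ neighbors, which gives the bound $CP^{1/3}B^{2/3}r^2$. By Minkowski's inequality,
$$\Big(\int\tilde u^2m\,dx\Big)^{1/2}\le CP^{1/6}B^{1/3}\int_0^\infty k(r)\big(r^{1-4s/3}+r\big)\,dr.$$
The last integrand behaves like $r^{2s/3-1}$ near zero, so the integral is finite. This proves the first inequality in \eqref{fluxbound}. The second follows from it, since $E^2\le P\int u^2m\,dx$.
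\end{proof}

\section{Proof of Theorems \ref{linethm}--\ref{signthm}}\label{sectionproofs}

We begin on the line with the momenta that would give global solutions for the Camassa-Holm equation. For these, the negative and positive parts move apart, and each stretches the other. This is exactly the kind of external velocity permitted in Proposition \ref{interactionprop}.

\begin{theorem}[Theorem \ref{linethm}, McKean's global data]\label{globaldatathm}
Let $A=(1-\partial_x^2)^s$ on $\R$ with $0<s<\frac34$. Suppose $m_0$ is integrable and nonzero, with $m_0\le0$ to the left of some $\theta_0\in[-\infty,\infty]$ and $m_0\ge0$ to the right of it. Then $T<\infty$. If $m_0\ge0$, then $T\le CP^3/E^2$.
\end{theorem}

\begin{proof}
If $m_0\ge0$, then Proposition \ref{interactionprop} with $v=0$ and Lemmas \ref{coercivelemma} and \ref{upperlemma} give
$$W'\le-D\le-\delta B\le-\delta E^3/P^2.$$
The right side is constant in time and $0\le W\le PE$, so $T\le CP^3/E^2$. The case $m_0\le0$ follows by the reflection \eqref{reflection}.

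Otherwise $\theta_0$ is finite. Write $m=m_+-m_-$ for the positive and negative parts. By \eqref{transport}, $m$ vanishes at $\eta(t,\theta_0)$, and $m_+$ is the restriction of $m$ to the right of this point. Thus $m_+$ is Lipschitz, lies in $H^1$, and is a $C^1$ curve in $L^1\cap L^2$. It satisfies \eqref{maineq} with the velocity $K*m_++v$, where $v=-K*m_-$ is nondecreasing on $[\eta(t,\theta_0),\infty)$. Let $P_+$, $E_+$, and $W_+$ be the quantities \eqref{PEdef} and \eqref{Wdef} formed from $m_+$ and $K*m_+$. Proposition \ref{interactionprop} gives $P_+\le\lVert m_0\rVert_{L^1}$, and then as before
$$W_+'\le-\delta E_+^3/\lVert m_0\rVert_{L^1}^2.$$
Applying this to the reflected solution, we get a function $W_-\ge0$ which satisfies the same inequality with $E_-=\int m_-\,K*m_-\,dx$. Since $K\ge0$,
$$E=E_++E_--2\int m_+\,K*m_-\,dx\le E_++E_-.$$
Hence $(W_++W_-)'\le-\delta E^3/\lVert m_0\rVert_{L^1}^2$, and this cannot hold for all time.
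\end{proof}

Next we turn to the circle. The functional $I$ is no longer monotone, but it increases as long as $B$ is large compared with $P^4$. The role of the energy condition is to keep $B$ large for all time.

\begin{proof}[Proof of Theorem \ref{circlethm}, part (1)]
By \eqref{circlevelocity}, in a frame moving with the constant speed $G(\frac12)P$ the velocity is $K*m$. In that frame Sections \ref{sectionidentity} and \ref{sectionpositivity} apply, with the conserved energy $\tilde E=E-G(\frac12)P^2$ in place of $E$. Combining \eqref{Iprime} with Lemmas \ref{coercivelemma} and \ref{upperlemma}, we have
$$I'\ge\delta B-CP^{4/3}B^{2/3}.$$
So there is a constant $C_0$ such that $I'\ge P^4$ whenever $B\ge C_0P^4$. Since $\lvert I\rvert\le P\tilde E$, it remains only to choose $e_*$ so that $E>e_*P^2$ implies $B\ge C_0P^4$.

If $s\le\frac12$, then $e_{\max}=\infty$. In this case any sufficiently large $e_*$ will do, because $B\ge\delta\tilde E^3/P^2$ by \eqref{fluxbound}.

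If $\frac12<s<\frac34$, fix $j\ge2$ with $2^{(3-4s)j}\ge6^4C_0$, and set
$$e_*=\tfrac12\big(G(0)+G(2^{-j})\big)<G(0)=e_{\max}.$$
We have $E=\iint G(x-y)m(x)m(y)\,dx\,dy$, and $G$ decreases with the distance on the circle. So if $E>e_*P^2$, the pairs $(x,y)$ at distance at most $2^{-j}$ have measure at least $\frac12P^2$. Their measure is also at most $3P\max P_\Delta$, with the maximum taken over dyadic intervals of length $2^{-j}$. Thus some $P_\Delta$ is at least $P/6$, and $B\ge2^{(3-4s)j}(P/6)^4\ge C_0P^4$.
\end{proof}

The exponent $\frac34$ appeared in Lemma \ref{coercivelemma} through scaling. It also appears for an independent reason. A traveling wave of speed $V$ has $m=\varepsilon^2/(V-u)^2$, and near a point mass $V-u$ behaves like $\lvert x\rvert^{2s-1}$. The resulting momentum is integrable only for $s<\frac34$. For larger $s$, this prevents a variational construction of traveling waves from degenerating.

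\begin{proof}[Proof of Theorem \ref{circlethm}, part (2)]
Write $E(f)=\int fA^{-1}f\,dx$. Fix $\varepsilon>0$, and a smooth $f_0\ge0$ of mass one with $E(f_0)>e_{\max}-\varepsilon$. For $R>\max f_0$ we maximize
$$E(f)+4\varepsilon\int_{S^1}\sqrt f\,dx \qquad\text{subject to}\qquad 0\le f\le R, \quad \int_{S^1}f\,dx=1.$$
The constraint set is weakly compact in $L^2$. On it $E$ is weakly continuous, and the second term is concave and norm continuous, hence weakly upper semicontinuous. So there is a maximizer $m$. Since $\int\sqrt m\,dx\le1$, comparison with $f_0$ gives $E(m)>e_{\max}-5\varepsilon$.

Let $u=A^{-1}m$. By convexity $E(f)\ge E(m)+2\int u(f-m)\,dx$, so $m$ also maximizes the strictly concave functional $\int(2uf+4\varepsilon\sqrt f)\,dx$ under the same constraints. For each $V\in\R$, the pointwise maximizer of $2(u-V)f+4\varepsilon\sqrt f$ over $0\le f\le R$ is
$$f_V=\min\Big\{R,\ \frac{\varepsilon^2}{(V-u)_+^2}\Big\}.$$
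Its mass varies continuously from $R>1$ to $0$ as $V$ increases. Choosing $V$ so that the mass is one, we conclude that $m=f_V$.

By Lemma \ref{kernellemma} the function $G$ is H\"older continuous with exponent $2s-1$. Since $m$ has mass one, $\lvert u(x)-u(y)\rvert\le C\lvert x-y\rvert^{2s-1}$ with $C$ independent of $R$. If $m(x_0)=R$ at some point, then $V-u(x_0)\le\varepsilon R^{-1/2}$, and therefore
$$1=\int_{S^1}m\,dx\ge\int_{-1/2}^{1/2}\frac{\varepsilon^2\,dx}{\big(\varepsilon R^{-1/2}+C\lvert x\rvert^{2s-1}\big)^2}.$$
Because $4s-2\ge1$, the right side tends to infinity with $R$. Hence for large $R$ we have $V-u>0$ and $m=\varepsilon^2/(V-u)^2$ everywhere.

As $G'$ is integrable, $m\in C^i$ implies $u\in C^{i+1}$, so $m$ is smooth by induction. Finally $(u-V)m_x+2u_xm=0$, which says that $u(x-Vt)$ solves \eqref{maineq}.
\end{proof}

What is left is the case in which positive momentum ends at a point, with only nonpositive momentum to its right. Here we follow the rate at which the positive part compresses its own front. Integrals with singular weights were used in a similar way by C\'ordoba-C\'ordoba-Fontelos~\cite{CCF} and Castro-C\'ordoba~\cite{CC}. In our case the required inequality is pointwise and comes from log-convexity.

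Let $K_0$ be the even function with $K_0'=-k_0$ on $(0,\infty)$ which vanishes at infinity if $\kappa=1$, and at the origin if $\kappa=0$. We will need the case $\kappa=0$ only for $s>\frac12$ and compactly supported $m$, and we assume this in the next lemma.

\begin{lemma}\label{frontlemma}
Let $0<s<1$. Suppose $m\ge0$ is bounded and Lipschitz on $\R$, and vanishes on $[\zeta,\infty)$. Set $w=K_0*m$ and $X=\int_{-\infty}^\zeta k_0(\zeta-x)m(x)\,dx$. Then
\begin{equation}\label{frontinequality}
\int_{-\infty}^\zeta\Big[k_0'(\zeta-x)\big(w(\zeta)-w(x)\big)-k_0(\zeta-x)w_x(x)\Big]m(x)\,dx\ge\delta X^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(y)=m(\zeta-y)$. Then $f(y)=O(y)$, so $X$ is finite. Splitting at $z=2y$, we also see that $\int_0^\infty\lvert K_0(z)-K_0(y-z)\rvert f(z)\,dz=O(y)$ as $y\to0$. Thus the first term of \eqref{frontinequality} is an absolutely convergent double integral. In the second term we replace $K_0(x)$ by $K_0(\lvert x\rvert+\varepsilon)$ in the definition of $w$, symmetrize, and let $\varepsilon\to0$ by monotone convergence. We find that the left side of \eqref{frontinequality} equals $\iint_{0<z<y}\Gamma(y,z)f(y)f(z)\,dy\,dz$, where
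\begin{align*}
\Gamma(y,z)={}&\lvert k_0'(z)\rvert\big(K_0(y-z)-K_0(y)\big)-\lvert k_0'(y)\rvert\big(K_0(z)-K_0(y-z)\big)\\
&+k_0(y-z)\big(k_0(z)-k_0(y)\big).
\end{align*}

Log-convexity gives $\lvert k_0'(y)\rvert k_0(r)\le k_0(y)\lvert k_0'(r)\rvert$ for $r\le y$. Integrating over $z\le r\le y$, we get
$$\lvert k_0'(y)\rvert\big(K_0(z)-K_0(y)\big)\le k_0(y)\big(k_0(z)-k_0(y)\big).$$
Since $K_0(y-z)\ge K_0(y)$ and $k_0(y-z)\ge k_0(y)$, the last two terms of $\Gamma$ have a nonnegative sum. The first term is at least $z\lvert k_0'(z)\rvert k_0(y)$, so by Lemma \ref{kernellemma} we have $\Gamma(y,z)\ge\delta k_0(y)k_0(z)$. This proves \eqref{frontinequality}.
\end{proof}

\begin{theorem}[Theorem \ref{linethm}, remaining case]\label{frontthm}
Let $A=(1-\partial_x^2)^s$ on $\R$ with $0<s<1$. Suppose $m_0$ is nonzero, with $m_0\ge0$ to the left of some $\theta_0\in\R$ and $m_0\le0$ to the right of it. Then $T<\infty$.
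\end{theorem}

\begin{proof}
By \eqref{reflection} we may assume that $m_0$ is positive somewhere. Let $\zeta(t)=\eta(t,\theta_0)$. Using \eqref{transport}, define
$$X(t)=\int_{-\infty}^{\zeta}k_0(\zeta-x)m(t,x)\,dx=\int_{-\infty}^{\theta_0}k_0\big(\eta(t,\theta_0)-\eta(t,\theta)\big)\frac{m_0(\theta)}{\eta_\theta(t,\theta)}\,d\theta.$$
On compact subintervals of $[0,T)$ the flow is bi-Lipschitz, and $m_0(\theta_0)=0$. So $X$ is finite and positive, and we may differentiate the second integral under the integral sign. The result is
\begin{equation}\label{Xprime}
X'=\int_{-\infty}^\zeta\Big[k_0'(\zeta-x)\big(u(\zeta)-u(x)\big)-k_0(\zeta-x)u_x(x)\Big]m(x)\,dx.
\end{equation}
Now $u=K_0*m_++v$, where $v=-K_0*m_-$ is nonincreasing on $(-\infty,\zeta]$. The contribution of $v$ to \eqref{Xprime} is therefore nonnegative, and Lemma \ref{frontlemma} gives $X'\ge\delta X^2$. Hence $T\le1/(\delta X(0))$.
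\end{proof}

Theorems \ref{globaldatathm} and \ref{frontthm} together prove Theorem \ref{linethm}.

\begin{proof}[Proof of Theorem \ref{signthm}]
The ``if'' part is the standard argument; compare \cite{TV,EKcomplete}. For $s\ge1$ the Green's function has a bounded derivative, so $\lvert u_x\rvert\le CP$. By \eqref{transport} the momentum is then bounded on finite time intervals, and \eqref{BKM} gives $T=\infty$.

Now let $s<1$. On the line, Theorem \ref{frontthm} applies to every nonzero $m_0\ge0$ that vanishes on a right half-line. On the circle the case $s\le\frac12$ is contained in Theorem \ref{circlethm}, so assume $s>\frac12$. Take a nonzero $m_0\ge0$ supported in an arc $[\theta_0-\ell,\theta_0]$ with $\ell\le\frac14$. Since $\lvert u\rvert\le CP$, the image of this arc under the flow has length at most $\frac12$ up to a time $t_1=\delta/P$, where $\delta$ does not depend on $\ell$.

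Until then we regard $m$ as a compactly supported function on $\R$, and define $X$ as in the last proof. By Lemma \ref{kernellemma}, on the arc we have $u=K_0*m+v$ with $\lvert v_x\rvert\le CP$. The same lemma gives $y\lvert k_0'(y)\rvert\le Ck_0(y)$ for $y\le\frac12$. Thus \eqref{Xprime} and Lemma \ref{frontlemma} yield
$$X'\ge\delta X^2-CPX, \qquad X(0)\ge k_0(\ell)P.$$
Since $k_0(\ell)\to\infty$ as $\ell\to0$, for small $\ell$ this inequality would make $X$ infinite before time $t_1$. Hence $T<t_1$.
\end{proof}

\section{Outlook}\label{sectionoutlook}

For $s\ge\frac12$, formulas \eqref{BKM} and \eqref{transport} show that in each of our singular solutions the momentum becomes unbounded and $\inf_\theta\eta_\theta(t,\theta)$ comes arbitrarily close to zero. This has a concrete meaning when $A=\mu+(-\partial_x^2)^{1/2}$. In the solar model of \cite{BKP,Preston}, the particle labeled $\theta$ is at distance $\eta_\theta$ from the origin and has angular momentum $m_0(\theta)$; a nonzero mean only adds a constant to the coefficient of the force. It is noted in \cite{Preston} that angular momentum protects a particle when this coefficient is bounded, and that a sufficiently singular force could overcome it. Theorem \ref{circlethm} shows that the equation does generate an unbounded force from analytic data, and that particles approach the origin although all their angular momenta are bounded away from zero. Our proof is by contradiction, so it does not identify the location or the rate of the collapse.

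Theorem \ref{circlethm} shows that $s=\frac34$ is the exact limit of the energy criterion. It does not show that a strictly positive periodic momentum is always global when $\frac34\le s<1$, and we do not know whether this is true. If it is, then by Theorem \ref{signthm} there is a range of orders in which positive and nonnegative momenta behave differently. We have also not treated general momenta with several sign changes, except in the periodic case of mean zero. The maximum principle used in that case depends on the positivity of $\nu$ in \eqref{resolvent}, and so it says nothing about $1<s<\frac32$.

Finally, the interaction identity requires two positive conserved densities, and $um$ is conserved only for $\lambda=2$. For $A=\mu+(-\partial_x^2)^{1/2}$ it is natural to ask whether strictly positive momenta can break down for every $\lambda>0$, that is, for every negative value of the Okamoto-Sakajo-Wunsch parameter. On the other hand, Theorem \ref{positivitythm} makes no use of the particular operator. It provides a monotone quantity for nonnegative momenta on the line for every Euler-Arnold equation with an admissible Green's function, and it may be useful for the long-time behavior of those equations whose solutions are global.

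\end{document}
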